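\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Modu}{Mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Hom-orthogonal modules and the growth of loop-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
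A finite dimensional algebra over an algebraically closed field is loop-finite if no indecomposable module has a non-zero endomorphism in the infinite radical. This holds, for instance, if all Auslander-Reiten components are generalized standard. Such algebras are known to be tame, and Skowro\'nski proved polynomial growth for the subclass of cycle-finite algebras. We prove that every loop-finite algebra is of linear growth. More generally, we show that every infinite set of indecomposables of the same dimension contains a Hom-orthogonal pair if and only if all one-parameter families come from finitely many tame concealed or tubular quotient algebras. The proof combines the Hom-orthogonality method of Mousavand and Paquette with a characterization of hereditary orders by the same vanishing condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}\label{Sec:Intro}

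Let $k$ be an algebraically closed field and $A$ a finite dimensional $k$-algebra. Unless stated otherwise, modules are finite dimensional left modules, and isomorphic modules are identified. We write $\ind(A,d)$ for the set of indecomposables of dimension $d$, and ``almost all'' means ``all but finitely many''. If $A$ is tame, $\mu_A(d)$ is the least number of one-parameter families needed to cover almost all of $\ind(A,d)$. The algebra is \emph{domestic} if $\mu_A$ is bounded, of \emph{linear growth} if $\mu_A(d)=O(d)$, and of \emph{polynomial growth} if $\mu_A(d)=O(d^m)$ for some $m$.

\medskip

A programme developed by Skowro\'nski relates the growth of $\mu_A$ to the infinite radical $\rad^\infty$ of the module category (see \cite{Sk3}). An algebra is \emph{cycle-finite} if no cycle of non-zero non-isomorphisms between indecomposables contains a map from $\rad^\infty$. It is \emph{loop-finite} if $\rad^\infty(X,X)=0$ for every indecomposable $X$. A component $\mathcal C$ of the Auslander-Reiten quiver $\Gamma_A$ is \emph{generalized standard} if $\rad^\infty(X,Y)=0$ for all $X,Y\in\mathcal C$ \cite{Sk2}. Thus the loop-finite algebras include the cycle-finite ones, as well as those whose components are all generalized standard.

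Loop-finite algebras have long been known to be tame (see \cite{AS, Sk3}). For cycle-finite algebras, Skowro\'nski \cite{Sk4} proved that the one-parameter families come from tame concealed and tubular algebras, and deduced polynomial growth. This left the following problem, to which we know of no answer in the literature.

\medskip

\textbf{Problem:} Is every loop-finite algebra of polynomial growth? Is this true at least when all components of $\Gamma_A$ are generalized standard?

\medskip

The general upper bound for tame algebras is exponential \cite{BS}. The difficulty in improving it is that a single standard tube says little about its support: by \cite{Sk6}, every basic algebra is a quotient of an algebra with a faithful standard stable tube. We answer both questions affirmatively, with the optimal bound $\mu_A(d)=O(d)$.

\medskip

Our starting point is an idea of Mousavand and Paquette \cite{MP}, introduced for the study of the brick-Brauer-Thrall conjectures. Recall that $X$ and $Y$ are \emph{Hom-orthogonal} if $\Hom(X,Y)=0=\Hom(Y,X)$, and that $X$ is a \emph{brick} if $\End(X)=k$. They observe that one vanishing Hom-space in an irreducible family yields an infinite Hom-orthogonal set, and that images of endomorphisms of minimal rank turn this into a Hom-orthogonal set of bricks. They use this to produce one infinite family of bricks. We apply it to all families of indecomposables.

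Call a set of indecomposable modules \emph{linked} if its members have the same dimension and $\Hom(X,Y)\neq0$ for all $X$ and $Y$ in the set. Our first theorem replaces the infinite radical by this elementary notion.

\medskip

\textbf{Theorem A:}
For any algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has no infinite linked set;
\item For each $d$, almost all $X\in\ind(A,d)$ satisfy $\rad^\infty(X,X)=0$;
\item For each $d$, almost all $X\in\ind(A,d)$ lie in generalized standard components;
\item For each $d$, almost all $X\in\ind(A,d)$ satisfy $\dim\End_A(X)\le d$;
\item $A$ is tame and, for each $d$, almost all $X\in\ind(A,d)$ lie in homogeneous tubes whose mouth is a brick.
\end{enumerate}
In this case, every infinite subset of $\ind(A,d)$ has an infinite Hom-orthogonal subset.

\medskip

Condition (1) passes to full subcategories closed under direct summands, and it makes sense over infinite dimensional algebras. For orders over curves it has a strong consequence.

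\medskip

\textbf{Proposition B:}
Let $R$ be a prime $k$-algebra which is a finite module over its centre, and assume the centre is a finitely generated $k$-algebra of Krull dimension one. If $R$ has no infinite linked set, then $R$ is hereditary.

\medskip

We attach such an order to every one-parameter family of bricks over a tame algebra. Its heredity determines the support algebra of the family, and this leads to our main theorem.

\medskip

\textbf{Theorem C:}
An algebra $A$ satisfies the conditions of Theorem A if and only if it has finitely many quotient algebras $B_1,\dots,B_r$, each tame concealed or tubular, such that, for every $d$, almost every module in $\ind(A,d)$ is a module over some $B_i$.

\medskip

This extends the description of one-parameter families known for cycle-finite algebras \cite{Sk4} and for strongly simply connected algebras of polynomial growth \cite{Sk5}. Being an equivalence, it identifies the largest class of algebras for which that description holds. It also solves the problem above.

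\medskip

\textbf{Corollary D:}
Assume that $A$ satisfies the conditions of Theorem A. This is so in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is loop-finite;
\item[(b)] every component of $\Gamma_A$ is generalized standard;
\item[(c)] $\dim\End_A(X)=o((\dim X)^2)$, as $X$ ranges over the indecomposables.
\end{enumerate}
Then $A$ is tame of linear growth. Moreover, $A$ is domestic if and only if it has no tubular quotient.

\medskip

Tubular algebras satisfy (a) and (b), so the linear bound cannot be improved. We do not settle the wider question of whether polynomial growth always implies linear growth.

\medskip

Section \ref{Sec:Prelim} collects the results that we quote. Theorem A is proved in Section \ref{Sec:Tubes}, and Proposition B in Section \ref{Sec:Orders}. In Section \ref{Sec:Support} we study the support algebra of a family of bricks. Section \ref{Sec:Growth} contains the proofs of Theorem C and Corollary D, followed by examples.

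\section{Preliminaries and Background}\label{Sec:Prelim}

For Auslander-Reiten theory we refer to \cite{ARS}, and for tubes, tame concealed algebras and tubular algebras to \cite{Ri}.

\medskip

\noindent\textbf{Notations and setting}:
The categories of finite dimensional and of all left $A$-modules are $\modu A$ and $\Modu A$. We write $D$ for the $k$-dual, $\tau$ for the Auslander-Reiten translation, and $\hom(X,Y)$ for $\dim\Hom(X,Y)$. The modules having a finite filtration with all factors isomorphic to $M$ form the category $\Filt(M)$. If $M$ is a brick, this is an exact abelian subcategory whose only simple object is $M$. We often use the following consequence of the Auslander-Reiten formula:
\begin{equation}\label{eq:AR}
\Hom(X,\tau M)=0\quad\Longrightarrow\quad\Ext^1(M,X)=0.
\end{equation}

\subsection{One-parameter families}

A \emph{family} is an $A$-$k[t]$-bimodule $N$ which is free of finite rank over $k[t]$. Its \emph{fibres} are the modules $N_\lambda=N/(t-\lambda)N$, for $\lambda\in k$. The algebra is \emph{tame} if, for each $d$, there are finitely many families whose fibres include almost all of $\ind(A,d)$. The least number of such families is $\mu_A(d)$. We call $N$ a \emph{family of bricks} if its fibres include infinitely many non-isomorphic bricks.

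Elements of $A$ act on $N$ by matrices of polynomials. Hence an element which annihilates $N_\lambda$ for infinitely many $\lambda$ annihilates $N$. In particular, a quotient $B$ of a tame algebra $A$ is tame, and $\mu_B\le\mu_A$. Also, the function $(\lambda,\nu)\mapsto\hom(N_\lambda,N_\nu)$ is upper semicontinuous on $k^2$.

\begin{theorem}\label{Thm:tame}
Let $A$ be an algebra.
\begin{enumerate}
\item If $A$ is not tame, there is an $A$-$k\langle x,y\rangle$-bimodule $W$, free of finite rank over $k\langle x,y\rangle$, such that $W\otimes-$ preserves indecomposability and non-isomorphy of finite dimensional modules \cite{Dr1}.
\item If $A$ is tame, then, for each $d$, almost all modules in $\ind(A,d)$ lie in homogeneous tubes \cite[Corollary E]{CB1}.
\end{enumerate}
\end{theorem}

\subsection{Homogeneous tubes and stability}

A homogeneous tube with mouth $M$ consists of modules $M[l]$, for $l\geq1$, where $M[l]$ is filtered by $l$ copies of $M=M[1]$. With $M[0]=0$, its almost split sequences are
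\begin{equation}\label{eq:tube}
0\to M[l]\xrightarrow{\binom{i_l}{p_l}}M[l+1]\oplus M[l-1]\xrightarrow{(p_{l+1},\,j_l)}M[l]\to0 .
\end{equation}
The maps can be chosen inductively as indicated, because the irreducible map $p_{l+1}$ is a component of a minimal left almost split map. The next lemma is essentially known (compare \cite[Section 5]{Sk2}).

\begin{lemma}\label{Lem:tube}
Let $M$ be the mouth of a homogeneous tube, and put $e=\dim\End(M)$.
\begin{enumerate}
\item $\dim\End(M[l])=l+l^2(e-1)$ for all $l\geq 1$.
\item If $e>1$, then $\rad^\infty(M[l],M[l])\ne0$ for all $l\geq 1$.
\item If $e=1$, the tube is generalized standard, and its modules are exactly the indecomposables of $\Filt(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $h(a,b)=\hom(M[a],M[b])$. For $a,b\ge1$, the sequences \eqref{eq:tube} give
\[
2h(a,b)-h(a-1,b)-h(a+1,b)=\delta_{ab}=2h(a,b)-h(a,b-1)-h(a,b+1).
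\]
The first equality yields $h(a,1)=1+a(e-1)$. The second yields $h(a,b)=b\,h(a,1)$ for $b\le a$.

(2) Put $u_1=\mathrm{id}_M$ and $u_{l+1}=i_lu_l$. As $p_1=0$ and $p_{l+1}u_{l+1}=-j_lp_lu_l$, we have $p_lu_l=0$ for all $l$. Let $f\neq0$ be a non-invertible endomorphism of $M$. If $f=gu_l$, then $g\colon M[l]\to M$ is not a split monomorphism. Thus $g=g'i_l+g''p_l$, and $f=g'u_{l+1}$. So $f$ factors through every $u_l$, and $f\in\rad^\infty$. Now compose $f$ with an epimorphism $M[l]\to M$ and a monomorphism $M\to M[l]$.

(3) The first assertion is \cite[Lemma 1.3]{Sk6}. Since $\tau M\simeq M$, the space $\Ext^1(M,M)$ is one-dimensional. Hence $\Filt(M)$ is a uniserial category with at most one indecomposable of each length. The tube provides one of each length.
\end{proof}

By a \emph{homogeneous brick} we mean a brick $M$ lying in a homogeneous tube. By part (1) of the lemma, $M$ is the mouth, and we denote the tube by $\T_M$. If $M$ is also a homogeneous brick over a quotient of $A$, part (3) shows that its tubes over the two algebras consist of the same modules.

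\medskip

Let $\theta$ be an integer valued function on $\modu A$ which is additive on short exact sequences. A module $X$ with $\theta(X)=0$ is \emph{$\theta$-semistable} if $\theta(U)\le0$ for all submodules $U$. It is \emph{$\theta$-stable} if, in addition, $X\neq0$ and $\theta(U)<0$ whenever $0\ne U\subsetneq X$. The semistable modules form an exact abelian subcategory whose simple objects are the stable ones \cite{Ki}.

Let $M$ be a homogeneous brick with minimal projective presentation $P_1\to P_0$. Its \emph{weight} is the additive function
\begin{equation}\label{eq:theta}
\theta_M(X)=\hom(P_0,X)-\hom(P_1,X)=\hom(M,X)-\hom(X,M),
\end{equation}
where the second equality uses $\tau M\simeq M$. The last expression shows that $M$ is $\theta_M$-stable (\cite[Lemma 2.5]{CKW}, \cite[Lemma 2.3]{MP}). Therefore non-isomorphic homogeneous bricks of the same weight are Hom-orthogonal. The middle expression shows that homogeneous bricks of bounded dimension have only finitely many weights.

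\subsection{Tame concealed and tubular algebras}

An \emph{external short path} of a component $\T$ is a pair of non-zero maps $X\to Y\to X'$ between indecomposables, with $X,X'\in\T$ and $Y\notin\T$.

\begin{theorem}\label{Thm:RS}
If $\Gamma_B$ has a faithful stable tube without external short paths, then $B$ is concealed canonical \textup{(\cite{RS}, see also \cite{JMS})}. A tame concealed canonical algebra is tame concealed or tubular \cite{LM, LP}.
\end{theorem}

The following facts are taken from \cite[4.3 and 5.2]{Ri}; for the last one, see also \cite{Sk1}. Part (3) holds because the injective envelope of $B$ factors through each tube of a sincere separating family of stable tubes.

\begin{theorem}\label{Thm:Ringel}
Let $B$ be tame concealed or tubular.
\begin{enumerate}
\item $B$ is tame, and the mouth of each homogeneous tube is a brick.
\item $B$ has finite global dimension, and its Euler form has a sincere positive radical vector. Each such vector is the dimension vector of infinitely many indecomposables.
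\item Every sincere homogeneous tube is faithful.
\item $B$ is of linear growth, and it is domestic if and only if it is tame concealed.
\end{enumerate}
\end{theorem}

\section{Hom-orthogonal modules and standard tubes}\label{Sec:Tubes}

In this section we prove Theorem A. We first give a criterion for a module to lie in the tube of a given homogeneous brick.

\begin{lemma}\label{Lem:split}
Let $M$ be a homogeneous brick of weight $\theta$. Let $Y$ be an indecomposable module such that $\theta(V)\ge0$ for every quotient $V$ of $Y$. If $\Hom(Y,M)\ne0$, then $Y\in\T_M$.
\end{lemma}

\begin{proof}
Choose a submodule $U\subseteq Y$ which is minimal subject to $Y/U\in\Filt(M)$. As $\theta(Y/U)=0$, we have $\theta(U/U')=\theta(Y/U')\ge0$ for all $U'\subseteq U$. Since $M$ is $\theta$-stable, a non-zero map $U\to M$ would be surjective, and its kernel would contradict the minimality of $U$. Thus $\Hom(U,M)=0$, and in particular $U\ne Y$. By \eqref{eq:AR} we get $\Ext^1(M,U)=0$, and so $\Ext^1(Y/U,U)=0$. As $Y$ is indecomposable, $U=0$. Now apply Lemma \ref{Lem:tube}(3).
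\end{proof}

The first two paragraphs of the next proof adapt \cite[Propositions 4.2 and 3.1]{MP}; see also \cite{GLS} for the role of semicontinuity. The new point is that, over a tame algebra, the bricks obtained in this way recover the original modules.

\begin{proposition}\label{Prop:orth}
Let $A$ be a tame algebra with no infinite linked set. Then, for each $d$, almost every module in $\ind(A,d)$ lies in $\T_M$ for some homogeneous brick $M$.
\end{proposition}

\begin{proof}
Suppose not. Then there are a family $L$ and an infinite set $\Omega\subseteq k$ such that the fibres $L_\lambda$, for $\lambda\in\Omega$, are pairwise non-isomorphic indecomposables lying in no tube $\T_M$. They do not form a linked set. Hence the closed set of pairs $(\lambda,\nu)$ with $\Hom(L_\lambda,L_\nu)\ne0$ is a proper subset of $k^2$. So is its union $C$ with its mirror image. Apart from finitely many values of $\lambda$, there are only finitely many $\nu$ with $(\lambda,\nu)\in C$. We can therefore choose, one after another, pairwise Hom-orthogonal modules $X_1,X_2,\dots$ among the $L_\lambda$ with $\lambda\in\Omega$.

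Let $M_i$ be the image of a non-zero endomorphism of $X_i$ of minimal rank. Then $M_i$ is a brick, and it is both a submodule and a quotient of $X_i$. Thus the $M_i$ are pairwise Hom-orthogonal, hence non-isomorphic, and their dimensions are at most $d$.

By Theorem \ref{Thm:tame}(2), there are $i\ne j$ such that $M_i$ and $M_j$ are homogeneous and have the same weight $\theta$. Let $V$ be a quotient of $X_i$. Since $M_j\subseteq X_j$, we have $\Hom(V,M_j)=0$, and so $\theta(V)=\hom(M_j,V)\ge0$. As $\Hom(X_i,M_i)\ne0$, Lemma \ref{Lem:split} gives $X_i\in\T_{M_i}$, a contradiction.
\end{proof}

The wild case is excluded by a variant of the argument in \cite{AS}.

\begin{lemma}\label{Lem:wild}
If $A$ is not tame, there is an integer $c>0$ with the following property. For every $m\ge1$, there is an infinite set $\X_m\subseteq\ind(A,cm)$ such that $\hom(X,Y)\ge m^2$ and $\rad^\infty(X,X)\ne0$ for all $X,Y\in\X_m$.
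\end{lemma}

\begin{proof}
View a Kronecker representation $V_1\rightrightarrows V_2$ as a $k\langle x,y\rangle$-module $V_1\oplus V_2$, and apply the functor of Theorem \ref{Thm:tame}(1). The composite functor $F$ is exact and faithful, and it preserves indecomposability. Hence it maps $\rad$ into $\rad$, and $\rad^\infty$ into $\rad^\infty$. It sends both simple Kronecker representations to the same module $E$.

Let $V$ run through the indecomposable regular representations of dimension vector $(m,m)$. The modules $F(V)$ form an infinite set $\X_m\subseteq\ind(A,cm)$, where $c=2\dim E$. Each of them has $E^m$ both as a quotient and as a submodule, which gives the inequality. An epimorphism from $V$ to the simple injective representation lies in $\rad^\infty$. Thus a composite $F(V)\twoheadrightarrow E\hookrightarrow F(V)$ is a non-zero map in $\rad^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A]
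By Lemma \ref{Lem:wild}, each of (1), (2) and (4) implies that $A$ is tame. Then $(1)\Rightarrow(5)$ is Proposition \ref{Prop:orth}.

Suppose that $A$ is tame and (5) fails. By Theorem \ref{Thm:tame}(2), there are infinitely many homogeneous tubes whose mouths have a common dimension $s$ and are not bricks. Then (2) fails by Lemma \ref{Lem:tube}(2). Condition (4) fails by Lemma \ref{Lem:tube}(1), applied with $l>s$. This proves $(2)\Rightarrow(5)$ and $(4)\Rightarrow(5)$. The same lemma gives $(5)\Rightarrow(3)$ and $(5)\Rightarrow(4)$, while $(3)\Rightarrow(2)$ is clear.

Finally, assume (5), and let $\X\subseteq\ind(A,d)$ be infinite. Infinitely many members of $\X$ lie in distinct tubes $\T_M$ whose mouths have the same weight. These mouths are pairwise Hom-orthogonal, and hence so are the tubes. This proves the last assertion, and with it (1).
\end{proof}

\section{Linked sets and hereditary orders}\label{Sec:Orders}

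Proposition B is close in spirit to Drozd's work on finite length modules over orders \cite{Dr2}. We give a direct proof, which uses only standard facts on orders and completions (see \cite{Re}). Linked sets always consist of finite dimensional modules.

Two small algebras serve as obstructions. The first is $C_1=k[x,y]/(x,y)^2$. The modules $C_1/(y-\lambda x)$, for $\lambda\in k$, form an infinite linked set.

The second, $C_2$, is the radical square zero algebra whose quiver has two vertices, a loop at each, and one arrow in each direction. Its separated quiver is of type $\widetilde{\mathbb A}_3$. Consider the four-dimensional modules whose top and socle each contain both simples, with the four arrows acting by the scalars $1,1,1,\lambda$, where $\lambda\ne0$. They are indecomposable and pairwise non-isomorphic. Mapping tops to socles shows that they form an infinite linked set.

\begin{proof}[Proof of Proposition B]
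Let $Z$ be the centre of $R$. It is a domain, and $R$ is a $Z$-order in a central simple algebra over its field of fractions. It suffices to show that the completion $\widehat R=R\otimes_Z\widehat Z$ at each maximal ideal $\mathfrak m$ of $Z$ is hereditary.

Choose $0\ne z\in\mathfrak m$. Then $\widehat R$ is free of finite rank over $k[[z]]$, and so it is semiperfect. As $Z$ is a finitely generated domain, $\widehat Z$ is reduced. Thus $\widehat Z[z^{-1}]$ is a finite product of fields, and $\widehat R[z^{-1}]$ is semisimple.

We first note that, for an idempotent $e\in\widehat R$,
\begin{equation}\label{eq:obstruction}
\text{neither $C_1$ nor $C_2$ is a quotient of } e\widehat Re.
\end{equation}
Indeed, the functor $\widehat Re\otimes_{e\widehat Re}-$ is fully faithful. It multiplies dimensions by a bounded factor, because $\widehat Re$ is finitely generated over $e\widehat Re$. Moreover, finite dimensional $\widehat R$-modules are annihilated by powers of $\mathfrak m$, so they form a full subcategory of the category of $R$-modules. An infinite linked set over $e\widehat Re$ would therefore give one over $R$, after passing to a subset of constant dimension.

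Let $H$ be the basic algebra of $\widehat R$, and write its identity as a sum of primitive orthogonal idempotents $e_i$. Each $O_i=e_iHe_i$ is a complete local algebra of infinite dimension, with residue field $k$. By \eqref{eq:obstruction}, the space $\rad O_i/\rad^2O_i$ has dimension at most one. Hence $O_i$ is a power series ring in one variable.

It follows that $e_iH[z^{-1}]e_i$ is a field, so $e_i$ remains primitive in the semisimple algebra $H[z^{-1}]$. The central idempotents of $H[z^{-1}]$ are thus sums of the $e_i$, and they lie in $H$. Passing to a block, we may assume that $H[z^{-1}]=\Mat_r(K)$, where $K$ is a finite field extension of $k((z))$ and the $e_i$ are the diagonal matrix units. Each $O_i$ is then the integral closure $O$ of $k[[z]]$ in $K$. If $\pi$ is a uniformizer of $O$, we obtain
\[
H=(\pi^{m_{ij}}O)_{1\le i,j\le r},\qquad m_{ij}\in\mathbb Z,\quad m_{ii}=0.
\]
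Since $H$ is basic, $m_{ij}+m_{ji}\ge1$ for $i\ne j$.

Suppose that $m_{ij}+m_{ji}\ge2$, and put $e=e_i+e_j$. The radical of $eHe$ is
\[
J=\begin{pmatrix}\pi O&\pi^{m_{ij}}O\\ \pi^{m_{ji}}O&\pi O\end{pmatrix},
\]
and $J^2=\pi J$. Hence $eHe/J^2\simeq C_2$, contrary to \eqref{eq:obstruction}. Therefore $m_{ij}+m_{ji}=1$ whenever $i\ne j$.

Regard the projective module $P_j=He_j$ as a lattice in $K^r$. Then $\pi^aP_j\subseteq P_l$ if and only if $a\ge m_{jl}$. Likewise, $P_l\subseteq\pi^aP_j$ if and only if $a\le-m_{lj}$. One of these inequalities always holds, so the lattices $\pi^aP_j$ form a chain. Every non-zero finitely generated $H$-submodule of $K^r$ is a finite sum of images of the $P_j$, that is, of members of this chain. It is thus itself a member, and so it is projective. In particular, each $\rad P_j$ is projective, and $H$ is hereditary.
\end{proof}

\section{Families of bricks and their support algebras}\label{Sec:Support}

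The \emph{support algebra} of a family $N$ is $A/\ann N$. For a family of bricks, it can be read off from almost any of the associated tubes.

\begin{lemma}\label{Lem:ann}
Let $N$ be a family of bricks over a tame algebra $A$. Then almost every brick $M$ among its fibres is homogeneous and satisfies $\ann\T_M=\ann N$.
\end{lemma}

\begin{proof}
By Theorem \ref{Thm:tame}(2), almost every such brick $M=N_\lambda$ is homogeneous over both $A$ and $A/\ann N$. The two tubes agree, so $\ann N\subseteq\ann\T_M$. Conversely, each $N/(t-\lambda)^lN$ lies in $\Filt(M)$, and so it is annihilated by $\ann\T_M$. Since $\bigcap_l(t-\lambda)^lN=0$, we get $\ann\T_M\subseteq\ann N$.
\end{proof}

The aim of this section is the following result.

\begin{theorem}\label{Thm:support}
Let $B$ be a tame algebra with a faithful family of bricks. If $B$ has no infinite linked set, then $B$ is tame concealed or tubular.
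\end{theorem}

Before the proof, we describe the method. We invert a projective presentation of one brick in the family. For tame hereditary algebras, this is known to produce a hereditary order \cite{CB2}; see also \cite{GL}. In our setting, Hom-orthogonality will show that the result is still an order. Proposition B then shows that it is hereditary, and this excludes external short paths.

\medskip

For the rest of the section, $B$ is tame and $N$ is a faithful family of bricks of rank $d$. All functors are taken over $B$. Choose an infinite set $\Omega\subseteq k$ such that the $N_\lambda$, for $\lambda\in\Omega$, are pairwise non-isomorphic homogeneous bricks with faithful tubes and a common weight $\theta$. They are $\theta$-stable and pairwise Hom-orthogonal. Put
\[
\F=\{X\in\modu B\mid\theta(U)<0\text{ for every non-zero submodule }U\subseteq X\}.
\]
Since $\theta$ is non-negative on quotients of $N_\lambda$, we have $\Hom(N_\lambda,\F)=0$ for $\lambda\in\Omega$.

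Fix $\lambda_0\in\Omega$, and put $M=N_{\lambda_0}$ and $\Omega'=\Omega\setminus\{\lambda_0\}$. The first assertion below should be compared with \cite[Lemma 5.9]{Sk2}.

\begin{lemma}\label{Lem:cogen}
We have $\pd M\le1$ and $B\in\F$. Moreover, every $X\in\F$ embeds in a finite direct sum of modules $N_\lambda$ with $\lambda\in\Omega'$.
\end{lemma}

\begin{proof}
As $\Omega'$ is infinite, some finite direct sum $E$ of modules $N_\lambda$, with $\lambda\in\Omega'$, is faithful. Then $E$ generates $DB$ and cogenerates $B$. Since $E$ and $M\simeq\tau M$ are Hom-orthogonal, $\Hom(DB,\tau M)=0$ and $\Hom(M,B)=0$. The first equality means that $\pd M\le1$. The second holds for every choice of $\lambda_0$, so $\Hom(N_\lambda,B)=0$ for all $\lambda\in\Omega$. A non-zero submodule $U\subseteq B$ has a non-zero map to some $N_\lambda$ with $\lambda\in\Omega$, and \eqref{eq:theta} gives $\theta(U)<0$. Thus $B\in\F$.

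Let $X\in\F$, and let $U$ be the intersection of the kernels of all maps $X\to N_\lambda$ with $\lambda\in\Omega'$. Then $X/U$ embeds in a finite direct sum of such modules. Choose $\nu\in\Omega'$ such that $N_\nu$ does not occur in this sum. Then
\[
\Hom(N_\nu,X/U)=0=\Hom(N_\nu,X),\qquad\Hom(X/U,N_\nu)=\Hom(X,N_\nu).
\]
By \eqref{eq:theta}, $\theta(X/U)=\theta(X)$. Hence $\theta(U)=0$, and so $U=0$.
\end{proof}

Let $0\to P_1\xrightarrow{\sigma}P_0\to M\to0$ be a minimal projective resolution, and let $B\to R$ be the universal localization at $\sigma$ \cite[Chapter 4]{Sc}. It is obtained by adjoining the entries of an inverse of $\sigma$, so $R$ is a finitely generated $k$-algebra. Restriction identifies $\Modu R$ with the full subcategory of $\Modu B$ given by
\begin{align*}
M^\perp&=\{Y\mid\Hom(\sigma,Y)\text{ is bijective}\}\\
&=\{Y\mid\Hom(M,Y)=0=\Ext^1(M,Y)\}.
\end{align*}
The inclusion has left adjoint $R\otimes_B-$. By \eqref{eq:theta}, the function $\theta$ vanishes on finite dimensional $R$-modules. By \eqref{eq:AR}, each $N_\lambda$ with $\lambda\in\Omega'$ is an $R$-module. It is a simple $R$-module, because it is $\theta$-stable.

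Call $V\in\Modu B$ \emph{$M$-filtered} if it is the union of a chain $0=V_0\subseteq V_1\subseteq\cdots$ with factors in $\add M$. By Eklof's lemma \cite{GT} and dimension shifting, for such $V$ and each $i\ge0$,
\begin{equation}\label{eq:Eklof}
\Ext^i(M,Y)=0\quad\Longrightarrow\quad\Ext^i(V,Y)=0.
\end{equation}

\begin{lemma}\label{Lem:chain}
For $X\in\F$, the $B$-module $R\otimes_BX$ is the union of a chain $X=X_0\subseteq X_1\subseteq\cdots$ with $X_i\in\F$ and $X_{i+1}/X_i\in\add M$.
\end{lemma}

\begin{proof}
Given $X_i\in\F$, form the universal extension
\[
0\to X_i\to X_{i+1}\to M^a\to0,\qquad a=\dim\Ext^1(M,X_i).
\]
As $M$ is a brick, the connecting map $\Hom(M,M^a)\to\Ext^1(M,X_i)$ is bijective. Thus $\Hom(M,X_{i+1})=0$, and the map $\Ext^1(M,X_i)\to\Ext^1(M,X_{i+1})$ is zero.

Let $U\subseteq X_{i+1}$ be a submodule with $\theta(U)\ge0$, and let $V$ be its image in $M^a$. In $\theta(U)=\theta(U\cap X_i)+\theta(V)$, both summands are non-positive. Hence $U\cap X_i=0$ and $\theta(V)=0$. So $U\simeq V$ is a semistable submodule of $M^a$, and it lies in $\add M$. As $\Hom(M,X_{i+1})=0$, we get $U=0$. This shows that $X_{i+1}\in\F$.

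Put $X_\infty=\bigcup X_i$. The functors $\Hom(M,-)$ and $\Ext^1(M,-)$ commute with direct limits, so $X_\infty\in M^\perp$. By \eqref{eq:Eklof}, the restriction map $\Hom(X_\infty,Y)\to\Hom(X,Y)$ is bijective for all $Y\in M^\perp$. This is the universal property of $R\otimes_BX$.
\end{proof}

\begin{proposition}\label{Prop:order}
The algebra $R$ is prime and is a finite module over its centre. The centre is a finitely generated $k$-algebra of Krull dimension one.
\end{proposition}

\begin{proof}
We first show that no non-zero $r\in R$ annihilates all $N_\lambda$ with $\lambda\in\Omega'$. Write $R=\bigcup X_i$ as in Lemma \ref{Lem:chain}, with $X_0=B$, and choose $i$ with $r\in X_i$. By Lemma \ref{Lem:cogen}, some map $X_i\to N_\lambda$, with $\lambda\in\Omega'$, is non-zero on $r$. Since $R/X_i$ is $M$-filtered, \eqref{eq:Eklof} shows that this map extends to $\varphi\colon R\to N_\lambda$. As $\Modu R$ is full in $\Modu B$, the map $\varphi$ is $R$-linear. Hence $r\varphi(1)=\varphi(r)\ne0$, as claimed.

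Next, $\Hom(\sigma,N)$ is a map between free $k[t]$-modules of finite rank, and it specializes to a bijection at each $\lambda\in\Omega'$. Its determinant $f\in k[t]$ therefore has no zero in $\Omega'$, and $N[f^{-1}]$ belongs to $M^\perp$. By fullness, the action of $R$ on $N[f^{-1}]$ commutes with that of $k[t,f^{-1}]$, and it induces the given action on each $N_\lambda$ with $\lambda\in\Omega'$. By the first paragraph, we obtain an embedding
\[
R\hookrightarrow\Mat_d(k[t,f^{-1}]).
\]

For $\lambda\in\Omega'$, the specialization $R\to\Mat_d(k)$ is surjective by Burnside's theorem, since $N_\lambda$ is simple. Thus $R$ contains $d^2$ matrices which are linearly independent over $k(t)$. So $R$ spans $\Mat_d(k(t))$, and therefore $R$ is prime.

The embedding shows that $R$ has Gelfand-Kirillov dimension at most one. Equality holds because $R$ is finitely generated and, having infinitely many simple modules, is infinite dimensional. By Small and Warfield \cite{SW}, a finitely generated prime algebra of Gelfand-Kirillov dimension one is a finite module over its centre. The centre is finitely generated by the Artin-Tate lemma, and so it has Krull dimension one.
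\end{proof}

We now transfer the heredity of $R$ back to $B$.

\begin{lemma}\label{Lem:ext}
Assume that $B$ has no infinite linked set. If $X\in\F$, and $Y\in\modu B$ satisfies $\Hom(Y,M)=0$, then $\Ext^1(X,Y)=0$.
\end{lemma}

\begin{proof}
Finite dimensional $R$-modules form a full subcategory of $\modu B$, so $R$ has no infinite linked set. By Proposition \ref{Prop:order} and Proposition B, the algebra $R$ is hereditary.

Consider the finitely generated $R$-module $L=R\otimes_BX=\bigcup X_i$. A finite dimensional $R$-submodule $U$ of $L$ lies in some $X_i\in\F$ and satisfies $\theta(U)=0$, so $U=0$. The torsion submodule of $L$ over the centre of $R$ is finite dimensional, and hence it vanishes. Thus $L$ is a lattice over a hereditary order, and so it is a projective $R$-module.

By \eqref{eq:AR}, $\Ext^1(M,Y)=0$. Since $R/B$ is $M$-filtered, \eqref{eq:Eklof} gives $\Ext_B^1(R,Y)=0$, and therefore $\Ext^1_B(L,Y)=0$. Since $L/X$ is $M$-filtered and $\pd M\le1$, we also have $\Ext^2_B(L/X,Y)=0$. The claim follows from the exact sequence
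\[
\Ext^1_B(L,Y)\to\Ext^1_B(X,Y)\to\Ext^2_B(L/X,Y).\qedhere
\]
\end{proof}

As $\lambda_0$ was arbitrary, the lemma holds with any $N_\lambda$, for $\lambda\in\Omega$, in place of $M$.

\begin{proof}[Proof of Theorem \ref{Thm:support}]
The tube $\T_M$ is faithful. By Theorem \ref{Thm:RS}, it suffices to show that it has no external short path. Its modules are filtered by $M$. So we must show that an indecomposable $Y$ with $\Hom(M,Y)\ne0$ and $\Hom(Y,M)\ne0$ belongs to $\T_M$.

Among the submodules of $Y$ on which $\theta$ takes its largest value, choose a maximal one $Y'$. Then $Y/Y'\in\F$, and $\theta$ is non-negative on all quotients of $Y'$.

We claim that $\Hom(Y',N_\lambda)=0$ for almost all $\lambda\in\Omega$. Take non-zero maps $Y'\to N_{\lambda_i}$, for distinct $\lambda_1,\dots,\lambda_s\in\Omega$. Let $V$ be the image of the induced map $Y'\to\bigoplus_iN_{\lambda_i}$. Then $\theta(V)\ge0$, so $V$ is a subobject of $\bigoplus_iN_{\lambda_i}$ in the category of $\theta$-semistable modules. The $N_{\lambda_i}$ are pairwise non-isomorphic simple objects of this category, and $V$ projects non-trivially to each of them. Hence $V$ is the whole sum, and $s\le\dim Y'$. This proves the claim.

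Lemma \ref{Lem:ext} now gives $\Ext^1(Y/Y',Y')=0$. As $Y$ is indecomposable, either $Y\in\F$ or $Y=Y'$. The first case is impossible, since $\Hom(M,Y)\ne0$. In the second case, Lemma \ref{Lem:split} gives $Y\in\T_M$.
\end{proof}

\section{Loop-finite algebras and linear growth}\label{Sec:Growth}

To count families, we need to know that only finitely many support algebras occur. This requires an argument, because they need not be quotients by idempotent ideals (see Remark \ref{Rem:examples}).

\begin{proposition}\label{Prop:finite}
A tame algebra $A$ has only finitely many ideals $I$ such that $A/I$ is tame concealed or tubular.
\end{proposition}

\begin{proof}
Only finitely many Cartan matrices occur among the quotients of $A$. Hence only finitely many Euler forms occur among the algebras $A/I$ in question. By parts (1)--(3) of Theorem \ref{Thm:Ringel} and Theorem \ref{Thm:tame}(2), there is a constant $c$, independent of $I$, with the following property: $A/I$ has an infinite set $\X_I$ of homogeneous bricks of dimension at most $c$ whose tubes are faithful over $A/I$.

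Choose families $N^1,\dots,N^s$ whose fibres include almost all indecomposable $A$-modules of dimension at most $c$. Given $I$, some $N^j$ has infinitely many members of $\X_I$ among its fibres. By Lemma \ref{Lem:ann}, one such member $M$ is homogeneous over $A$ and satisfies $\ann\T_M=\ann N^j$. The tubes of $M$ over $A$ and over $A/I$ agree, so $\ann\T_M=I$. Thus $I$ is one of the ideals $\ann N^1,\dots,\ann N^s$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume the conditions of Theorem A. Then $A$ is tame, and by Proposition \ref{Prop:finite} we can list all its tame concealed and tubular quotients as $B_1,\dots,B_r$. No quotient of $A$ has an infinite linked set. Hence, by Theorem \ref{Thm:support}, the support algebra of every family of bricks is one of the $B_i$.

Fix $d$. Almost every $X\in\ind(A,d)$ lies in $\T_M$ for a homogeneous brick $M$ of dimension at most $d$. Each $M$ accounts for at most one such $X$, so we may discard finitely many $M$. By tameness, we may assume that $M$ is a fibre of one of finitely many families of bricks $N$. By Lemma \ref{Lem:ann}, we may also assume that $\ann\T_M=\ann N$. Then $X$ is a module over $A/\ann N$, which is one of the $B_i$.

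Conversely, suppose that quotients $B_1,\dots,B_r$ as in the statement exist. By Theorem \ref{Thm:Ringel}(1) and Theorem \ref{Thm:tame}(2), each $B_i$ satisfies condition (5) of Theorem A, and hence condition (4). The endomorphism algebra of a $B_i$-module is the same over $B_i$ and over $A$. Therefore $A$ satisfies condition (4).
\end{proof}

\begin{proof}[Proof of Corollary D]
Each of (a) and (b) implies condition (2) of Theorem A. Assume (c). Then $A$ is tame by Lemma \ref{Lem:wild}, and the mouth of every homogeneous tube is a brick by Lemma \ref{Lem:tube}(1). Thus condition (5) holds, by Theorem \ref{Thm:tame}(2).

Now let $A$ satisfy the conditions of Theorem A. By Theorem C,
\[
\mu_A(d)\le\mu_{B_1}(d)+\dots+\mu_{B_r}(d)\qquad\text{for all }d.
\]
By Theorem \ref{Thm:Ringel}(4), the right-hand side is $O(d)$, and it is bounded if no $B_i$ is tubular. If $A$ has a tubular quotient $B$, then $\mu_A\ge\mu_B$ is unbounded.
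\end{proof}

We close with three examples which show the scope of these results.

\begin{remark}\label{Rem:examples}
(1) Let $A$ be the radical square zero algebra whose quiver has two vertices and two arrows in each direction. Its indecomposables are those of its two Kronecker quotients, and the regular ones lie in homogeneous tubes of $\Gamma_A$ \cite[X.2]{ARS}. The mouths of these tubes are bricks, and so are all non-regular indecomposables. Hence $A$ is loop-finite. There are non-zero maps in both directions between regular modules of the two quotients, so $A$ is not cycle-finite. Both quotients have all the simple $A$-modules, so neither is of the form $A/AeA$.

(2) Theorem \ref{Thm:support} fails without the hypothesis on linked sets. Consider the gentle algebra with arrows $a_1,b_1\colon1\to2$ and $a_2,b_2\colon2\to3$, and relations $b_2a_1=a_2b_1=0$. The band formed by the paths $a_2a_1$ and $b_2b_1$ gives a faithful family of bricks of dimension vector $(1,2,1)$. The algebra is tame. It is not tame concealed, since deleting vertex $3$ leaves the Kronecker algebra. It is not tubular, since it has only three simple modules.

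(3) The conditions of Theorem A are not necessary for linear growth. The algebra $k[x,y]/(x,y)^2$ is domestic and has an infinite linked set.
\end{remark}

\end{document}
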